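\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Free diffusions without strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\LF}{L(\mathbb F_\infty)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\row}[1]{|#1|_{\mathrm{row}}}
\newcommand{\e}{\varepsilon}

\begin{document}
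\maketitle

\begin{abstract}
Guionnet and Shlyakhtenko proved that solutions of $dX_t=dS_t-\frac12DV(X_t)dt$
forget their initial data in operator norm, provided that the polynomial $V$ is
strictly convex in an operator sense and the data lie in a suitable ball. We
prove exponential contraction in operator norm, for all self-adjoint initial
data, as soon as $\Tr V$ is convex on Hermitian matrices and tends to infinity.

For an arbitrary self-adjoint $V$, we give a necessary and sufficient condition
for a solution of the Schwinger-Dyson equation to be exponentially stable in
operator norm. We compute the exact rate from the spectra of two self-adjoint
operators.

For the double well $X^4/4-aX^2/2$, we show that initial data are forgotten in
norm if $a\le\sqrt{3/2}$, and need not be forgotten even in $L^2$ if
$1.9\le a<2$. In both ranges the law of $X_t$ converges to a measure with
connected support.
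\end{abstract}

\section{Introduction}

Let $V$ be a self-adjoint polynomial in $m$ non-commuting variables, and consider
the measure
$$e^{-N\Tr V(A_1,\ldots,A_m)}\,dA_1\cdots dA_m$$
on $m$-tuples of $N\times N$ Hermitian matrices. Its large $N$ limit is usually
studied through the Schwinger-Dyson equation
\begin{equation}\label{SD}
\mu\otimes\mu(\partial_iP)=\mu(D_iV\,P),\qquad 1\le i\le m,
\end{equation}
imposed on a non-commutative law $\mu$ for all polynomials $P$. The counterpart
of its Langevin dynamics is the free diffusion of Biane and Speicher \cite{BS2},
\begin{equation}\label{sde}
dX_t=dS_t-\tfrac12DV(X_t)\,dt,\qquad X_0=Z,
\end{equation}
where $S$ is a free Brownian motion. We write $X^Z_t$ for the solution.

The main theorem of Guionnet and Shlyakhtenko \cite[Theorem 1.1]{GS} concerns
$(c,M)$-convex potentials. These satisfy, with $c>0$, the operator inequality
\begin{equation}\label{GSconvex}
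\re\sum_i\big(D_iV(X)-D_iV(X')\big)(X_i-X_i')^*\ \ge\ c\sum_i(X_i-X_i')(X_i-X_i')^*
\end{equation}
on the ball of radius $M$. If $M$ is large and $Z$ lies in a smaller ball, the
theorem says that $X_t^Z$ stays bounded, that its law converges to a solution of
\eqref{SD}, and that
\begin{equation}\label{sync}
\|X^Z_t-X^0_t\|\to0\qquad(t\to\infty).
\end{equation}
The norm in \eqref{sync} is the operator norm. This is what allows one to
transfer exactness and the absence of projections from the $C^*$-algebra of $S$
to that of the limit law.

Condition \eqref{GSconvex} is restrictive. Dabrowski, Guionnet and Shlyakhtenko
\cite{DGS} observed that $X^4$ violates it even with $c=0$. They replaced it by a
strict lower bound on the Hessian in the extended Haagerup tensor product, which
covers certain quartic potentials. Operator norm estimates for potentials close
to a quadratic one are developed in \cite{JLS,JNP}. Uniform convexity of the
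function $\Tr V$ is a more natural hypothesis. It yields contraction in $L^2$ and
convergence of moments \cite{Da2,Je}; see \cite{WY} for related dissipativity
conditions and \cite{Di} for consequences on the spectrum of the generator. For
$m=1$, convergence of the law of $X_t$ is also known for some non-convex quartic
potentials \cite{DGM}. For classical diffusions, \eqref{sync} is called
synchronization by noise \cite{FGS}.

The aim of this article is to find out when \eqref{sync} holds at an exponential
rate. We first settle the convex case: it suffices that $\Tr V$ be convex and
tend to infinity, without any strictness. We then drop convexity and characterize
the solutions of \eqref{SD} which are exponentially stable. Finally we show on
the double well that \eqref{sync} persists beyond convexity, but breaks down
before the support of the equilibrium measure splits.

The proofs do not estimate $X^Z_t-X_t^{Z'}$ by an operator inequality. We
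conjugate the initial data by a unitary which is a smooth function of a
semicircular variable, as in Voiculescu's liberation \cite{V6}, and we rotate
that variable as in the Maurey-Pisier argument \cite{Pi}. This reduces the problem
to the response of \eqref{sde} to a free semicircular perturbation, whose norm is
essentially explicit, together with the response of finitely many moments.

\subsection{Setting and main results.}

Let $\cP=\C\langle X_1,\ldots,X_m\rangle$, with the involution that fixes the
letters. On a word $w$, put $\partial_iw=\sum_{w=aX_ib}a\otimes b$ and
$D_iw=\sum_{w=aX_ib}ba$. All operators belong to von Neumann algebras $\cA$ with
a faithful normal tracial state $\tau$. For a tuple, $\|X\|=\max_i\|X_i\|$ and
$\|X\|_2^2=\sum_i\tau(X_i^*X_i)$. By a solution of \eqref{SD} we mean the law of a
tuple of bounded self-adjoint operators.

The algebra $\cA\otimes\cA^\op$ carries the minimal $C^*$-norm, and we write
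$(a\otimes b)\#y=ayb$. The Hessian of $V$ is
$$H=(\partial_jD_iV)_{i,j}\in M_m(\cP\otimes\cP^\op).$$
It is self-adjoint if $V$ is. We denote by $H(X,X')$ its value when the first leg
is evaluated at $X$ and the second at $X'$, and put $H(X)=H(X,X)$. Thus
$DV(X)-DV(X')=H(X,X')\#(X-X')$.

Initial data are tuples in an arbitrary algebra $\cB$ free from $S$, which we
enlarge when convenient. No constant will depend on $\cB$. We let
$\cF_t=W^*(\cB,S_r:r\le t)$. The conditional expectations onto $\cF_t$ and onto
$W^*(S_r:r\ge0)$ are $E_t$ and $E_S$.

A self-adjoint $V\in\cP$ is \emph{trace convex} if $\Tr V$ is convex on tuples of
Hermitian matrices of every size. A \emph{flat direction} is a nonzero $v\in\R^m$
such that $t\mapsto V(tv)$ is affine. A trace convex $V$ has no flat direction
exactly when it tends to $+\infty$ on $\R^m$. Examples are $(X_1^2+X_2^2)^2$ and
$X_1^4+X_2^6+(X_1+X_2)^4$.

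\begin{theo}\label{convex}
Let $V$ be trace convex with no flat direction. There exist $B,\lambda>0$, and
for each $R$ a constant $C_R$, such that the following holds for all self-adjoint
initial data $Z,Z'$ of norm at most $R$.
\begin{enumerate}
\item[(i)] The solution $X^Z_t$ exists for all $t\ge0$. Its norm is at most $C_R$,
and at most $B$ for $t\ge C_R$.
\item[(ii)] $\|X_t^Z-X_t^{Z'}\|\le C_R\,e^{-\lambda t}\,\|Z-Z'\|$ for all $t\ge 0$.
\item[(iii)] Equation \eqref{SD} has exactly one solution. If $x$ has this law,
then $\tau(P(X^Z_t))\to\tau(P(x))$ and $\|P(X_t^Z)\|\to\|P(x)\|$ exponentially
fast, for every $P\in\cP$.
\item[(iv)] If $W=V-\frac c2\sum_iX_i^2$ is trace convex for some $c>0$, one can
take $\lambda=c/2$. One can take $\lambda>c/2$ if and only if $W$ has no flat
direction.
\end{enumerate}
If a trace convex $V$ has a flat direction, then each of (i), (ii), (iii) fails.
\end{theo}

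Proposition \ref{local} is a local version, which allows $V$ to be
non-self-adjoint as in \cite{GS}.

Now let $V$ be any self-adjoint polynomial, let $\mu$ solve \eqref{SD}, and let
$x$ have law $\mu$. We call $\mu$ \emph{stable at rate} $\lambda>0$ if there are
$\delta,C>0$ with the following property: whenever $Z$ has law $\mu$ and $Z'$ is
self-adjoint with $\|Z-Z'\|\le\delta$, both solutions are global and
$\|X^Z_t-X_t^{Z'}\|\le Ce^{-\lambda t}\|Z-Z'\|$. We call $\mu$ \emph{stable} if
this holds for some $\lambda>0$. Define $L$ on words by
$$Lw=\sum_i\partial_iw\#D_iV-2\sum_i\sum_{w=aX_ibX_ic}\mu(b)\,ac .$$
By \eqref{SD}, $\langle p,Lq\rangle=\sum_i\langle\partial_ip,\partial_iq\rangle$
for the inner products given by $\mu$ and $\mu\otimes\mu$ \cite{V5}. For
$P\in\cP^m$ and $G\in M_m(\cP\otimes\cP^\op)$, set
$$\cL_1P=LP+H\#P,\qquad \cL_2G=(L\otimes1+1\otimes L)G+HG+GH .$$
These operators are symmetric and bounded below in the corresponding $L^2$
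spaces. Let
$$\kappa_1=\inf_P\frac{\langle P,\cL_1P\rangle}{\|P\|_2^2},\qquad
\kappa_2=\inf_G\frac{\langle G,\cL_2G\rangle}{\|G\|_2^2}.$$

\begin{theo}\label{criterion}
A solution $\mu$ of \eqref{SD} is stable if and only if $\kappa_1>0$ and there is
a self-adjoint $G\in M_m(\cP\otimes\cP^\op)$ such that
\begin{equation}\label{metric}
G(x)\ge1,\qquad(\cL_2G)(x)\ge1 .
\end{equation}
In that case, the supremum of the rates at which $\mu$ is stable is
$\min(\kappa_1/2,\ \kappa_2/4)$.
\end{theo}

One may view $G$ as a Riemannian metric that the flow contracts on average, in
the spirit of \cite{LS}. Since $\cL_21=2H$, strict convexity corresponds to a
scalar $G$. Condition \eqref{metric} implies $\kappa_2>0$. We do not know whether
the converse holds in general; it does in the setting of Theorem \ref{well}.

\begin{cor}\label{cstar}
If $\mu$ is stable, in particular under the hypothesis of Theorem \ref{convex},
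then $C^*(x)$ has a unital trace-preserving embedding into the $C^*$-algebra of a
free Brownian motion. Hence $C^*(x)$ is exact and has no non-trivial projections,
and every polynomial in $x$ has connected spectrum.
\end{cor}

Finally let $m=1$ and $V=X^4/4-aX^2/2$ with $a<2$. By \cite[Theorem 1.1]{DGM},
for every self-adjoint $Z$ the law of $X_t^Z$ converges weakly to the equilibrium
measure $\mu$, whose support is an interval. Let $\kappa_2(a)$ be the number
attached to $\mu$.

\begin{theo}\label{well}
(a) If $\kappa_2(a)>0$, then $\|X_t^Z-X_t^{Z'}\|\to0$ exponentially fast for all
self-adjoint $Z,Z'$. This is the case for $a\le\sqrt{3/2}$.

(b) If $\kappa_2(a)<0$ and $Z$ has law $\mu$, then
$\inf_{t\ge0}\|X_t^Z-X_t^0\|_2>0$. This is the case for $1.9\le a<2$.
\end{theo}

We do not determine the sign of $\kappa_2(a)$ between these two ranges.

\section{The linearized equation and convergence in norm}\label{sec:norm}

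Here $V\in\cP$ is arbitrary and the variables need not be self-adjoint. Equation
\eqref{sde} is an ordinary differential equation for $X_t-S_t$ in a Banach space.
It has a unique maximal solution, which depends smoothly on $Z$. The derivative
of $X^Z_t$ in a direction $Y_0\in\cB^m$ is
$$Y_t=J_{0,t}\#Y_0,\qquad\text{where}\quad
\partial_tJ_{s,t}=-\tfrac12H(X_t)J_{s,t},\quad J_{s,s}=1 .$$
The equation for $J$ can be solved in the projective tensor norm, which dominates
both the minimal norm of $U$ and the norm of $y\mapsto U\#y$.

Fix a set $\Sigma$ of $*$-laws of tuples of norm at most $R$, and call $Z$
\emph{admissible} if its law is in $\Sigma$. We assume that $\Sigma$ is
invariant: if $Z$ is admissible, then $X^Z_t$ exists and is admissible for all
$t$. Any estimate for admissible data may then be restarted at time $t$, with
$\cF_t$ in place of $\cB$. By Gronwall's lemma, for fixed $T$ the map
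$Z\mapsto X_T^Z$ has uniformly bounded first and second derivatives on a ball of
fixed radius around each admissible tuple. Put
$$\Lambda(t)=\sup\{\|Y_t\|:\ Z\text{ admissible},\ \|Y_0\|\le1\}.$$
This function is continuous and submultiplicative, so
$\Lambda(t)=e^{(\gamma+o(1))t}$ for some $\gamma\in\R$. We want to bound $\gamma$.

\subsection{Removing the dependence on the initial data.}

For $U\in\cA\otimes\cA^\op$ let
$$\row U^2=\max\big\{\|(\id\otimes\tau)(UU^*)\|,\ \|(\tau\otimes\id)(UU^*)\|\big\}.$$
For matrices we take the maximum over the entries. Note that
$\row{UU'}\le\row U\|U'\|$. The following estimate is standard.

\begin{lem}\label{semi}
If $s$ is a standard semicircular variable free from $\cA$, then
$\row U\le\|U\#s\|\le2\row U$.
\end{lem}

\begin{pf}
The two operators in the definition of $\row U$ are the conditional expectations
onto $\cA$ of $yy^*$ and $y^*y$, where $y=U\#s$. This gives the lower bound. For
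the upper bound, realize $s=\ell+\ell^*$ on a Fock space, with
$\ell^*a\ell=\tau(a)$ for $a\in\cA$. The same two operators are then
$(U\#\ell^*)(U\#\ell^*)^*$ and $(U\#\ell)^*(U\#\ell)$.
\end{pf}

Our first hypothesis is that, for some $\lambda>0$ and all admissible data,
\begin{equation}\tag{A}\label{A}
\row{J_{0,t}}\le Ce^{-\lambda t}.
\end{equation}

\begin{lem}\label{decouple}
Assume \eqref{A}. For admissible $Z$ and $0\le r_0\le t$,
\begin{align}
\|X_t-E_SX_t\|&\le Ce^{-\lambda t},\label{dec1}\\
\|Y_t-E_SY_t\|&\le C\|Y_0\|\Big(e^{Cr_0-\lambda t}
+\int_{r_0}^t\Lambda(t-r)\Lambda(r)e^{-\lambda r}dr\Big).\label{dec2}
\end{align}
In particular $\|X_t^Z-X_t^{Z'}\|\le Ce^{-\lambda t}$ whenever $Z'$ has the same
law as $Z$.
\end{lem}

\begin{pf}
Let $s,s'$ be free standard semicircular variables, free from $\cB$ and $S$. Put
$s_\theta=s\cos\theta+s'\sin\theta$. Its derivative $\dot s_\theta$ is a standard
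semicircular variable free from $W^*(\cB,S,s_\theta)$. Choose $\alpha>0$ with
$\tau(e^{i\alpha s})=0$, by taking for $2\alpha$ a zero of the Bessel function of
order one. Set $u_\theta=e^{i\alpha s_\theta}$, and let $(X^\theta,Y^\theta)$ be
the solution with initial data $(u_\theta Zu_\theta^*,u_\theta Y_0u_\theta^*)$.
For every $\theta$, the triple $(X^\theta,Y^\theta,S)$ has the same law as
$(X,Y,S)$.

The unitary $u_0^*u_{\pi/2}$ has trace zero and is free from $\cB$. Therefore
$u_0\cB u_0^*$, $u_{\pi/2}\cB u_{\pi/2}^*$ and $S$ are free. The conditional
expectation onto $W^*(u_0\cB u_0^*,S)$ thus sends $X_t^{\pi/2}$ to $E_SX_t$ and
fixes the solution with $\theta=0$. Hence
$$\|X_t-E_SX_t\|\le\tfrac\pi2\sup_\theta\|\partial_\theta X^\theta_t\|,$$
and likewise for $Y$. We now drop the superscript $\theta$.

Duhamel's formula for $\partial_\theta u_\theta$ gives
$\partial_\theta X_0=\zeta\#\dot s_\theta$ and
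$\partial_\theta Y_0=\eta\#\dot s_\theta$. Here $\zeta$ and $\eta$ are columns of
tensors over $W^*(\cB,s_\theta)$, of projective norms at most $2\alpha R$ and
$2\alpha\|Y_0\|$. So $\partial_\theta X_t=(J_{0,t}\zeta)\#\dot s_\theta$ has norm
at most $Ce^{-\lambda t}$, by Lemma \ref{semi}. This proves \eqref{dec1}. The last
assertion follows, because $E_SX_t^Z$ depends only on the law of $Z$.

Let $K_r=\frac d{d\e}H(X_r+\e Y_r)|_{\e=0}$, whose projective norm is at most
$C\|Y_r\|$. By the symmetry of the second derivative of $DV$,
$$\partial_\theta Y_t=(J_{0,t}\eta)\#\dot s_\theta
-\frac12\int_0^tJ_{r,t}\#\big(K_r\#\partial_\theta X_r\big)\,dr .$$
The first term has norm at most $Ce^{-\lambda t}\|Y_0\|$. For $r\le r_0$ we write
the integrand as $(J_{r,t}K_rJ_{0,r}\zeta)\#\dot s_\theta$, and Lemma \ref{semi}
bounds it by $Ce^{-\lambda(t-r)}e^{Cr}\|Y_0\|$. For $r\ge r_0$ we note that the
pair $(X_r,K_r\#\partial_\theta X_r)$ is free from the increments of $S$ after
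time $r$. So the integrand has norm at most
$\Lambda(t-r)\cdot C\Lambda(r)\|Y_0\|e^{-\lambda r}$.
\end{pf}

\begin{lem}\label{euler}
For admissible $Z$, $E_SX_T$ lies in the $C^*$-algebra generated by $S$. For all
$T,\e>0$ there is a finite set $F\subset\cP$ such that, for all admissible $Z$ and
all $Y_0$,
$$\|E_SY_T\|\le\e\|Y_0\|+\sum_{P\in F}\sum_i|\tau(P(Z)Y_{i,0})| .$$
\end{lem}

\begin{pf}
The Euler scheme with step $h$ approximates $X_T$ by a polynomial $\Pi(Z,S)$ in
$Z$ and finitely many increments of $S$. It approximates $Y_T$ by the derivative
of $\Pi$ in the direction $Y_0$. Since $\|S_{t+h}-S_t\|=2\sqrt h$, the errors are
$O(\sqrt h)$ and $O(\sqrt h\,\|Y_0\|)$, uniformly over admissible data. By
freeness, $E_S\Pi(Z,S)$ is a polynomial in the increments, whose coefficients are
fixed polynomials in finitely many moments $\tau(w(Z))$. The derivative of
$\tau(w(Z))$ in the direction $Y_0$ is $\sum_i\tau(D_iw(Z)Y_{i,0})$. Both
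statements follow.
\end{pf}

Our second hypothesis is that, for all $P\in\cP$, all $i$ and all admissible data,
\begin{equation}\tag{B}\label{B}
|\tau(P(X_t)Y_{i,t})|\le C_Pe^{-\lambda t}\|Y_0\| .
\end{equation}

\begin{theo}\label{transfer}
If \eqref{A} and \eqref{B} hold, then $\gamma\le-\lambda$. Suppose in addition
that there is $t_0$ such that $E_SX^Z_t$ is admissible for all $t\ge t_0$ and all
admissible $Z$. Then it is enough to assume \eqref{B} when $\cB\cong\LF$.
\end{theo}

\begin{pf}
Suppose that $\gamma>-\lambda$. Take $r_0=\delta t$ in \eqref{dec2}, where
$0<\delta<1$ and $C\delta<\gamma+\lambda$. The integral is at most
$e^{(\gamma-\lambda\delta+o(1))t}$. So there is $\gamma'<\gamma$ such that
\begin{equation}\label{gain}
\|Y_t-E_SY_t\|\le e^{\gamma't}\|Y_0\|\qquad\text{for all large }t.
\end{equation}
Apply \eqref{gain} and Lemma \ref{euler} on $[t,t+T]$, with $T$ large and fixed.
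We obtain $q<e^{\gamma T}$ and a finite set $F$ such that
$$\|Y_{t+T}\|\le q\|Y_t\|+\sum_{P\in F}\sum_i|\tau(P(X_t)Y_{i,t})| .$$
With \eqref{B} this gives $\Lambda(t+T)\le q\Lambda(t)+Ce^{-\lambda t}$. The growth
exponent of $\Lambda$ is then at most $\max(T^{-1}\log q,-\lambda)<\gamma$, a
contradiction.

For the second statement, define $\Lambda'$ like $\Lambda$ but with $\cB\cong\LF$.
The same argument shows that the exponent of $\Lambda'$ is less than $\gamma$. Fix
$T'$ with $\Lambda'(T')<e^{\gamma T'}$. For large $t$, compare $(X,Y)$ on
$[t,t+T']$ with the solution restarted from $(E_SX_t,E_SY_t)$. These data lie in
$W^*(S_r:r\le t)\cong\LF$. By \eqref{dec1} and \eqref{gain},
$$\Lambda(t+T')\le\big(\Lambda'(T')+Ce^{-\lambda t}\big)\Lambda(t)+Ce^{\gamma't}.$$
Once more the exponent of $\Lambda$ would be less than $\gamma$.
\end{pf}

The second statement is needed because a trace inequality for matrices extends
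directly only to algebras that embed in an ultraproduct of matrix algebras.

\subsection{Stationary solutions.}

Let $V$ and $Z$ be self-adjoint, and let $A$ be a finite self-adjoint tuple in
$\cF_s$. The free It\^o formula \cite{BS1} gives, for $t\ge s$ and every
polynomial $P$,
\begin{equation}\label{ito}
\frac d{dt}\tau(P(X_t,A))=\frac12\sum_i\Big(\tau\otimes\tau(\partial_iD_iP(X_t,A))
-\tau\big(D_iV(X_t)\,D_iP(X_t,A)\big)\Big).
\end{equation}
The next lemma is of Cauchy-Kovalevskaya type. Stationarity results of this kind
appear in \cite{GS,Sh}.

\begin{lem}\label{unique}
For norm-continuous self-adjoint processes that satisfy \eqref{ito} with right
derivatives, the law of $(X_s,A)$ determines that of $(X_t,A)$ for $t\ge s$. If
the law of $Z$ solves \eqref{SD}, then $X^Z_t$ exists and has this law for all $t$.
\end{lem}

\begin{pf}
Consider two such processes on a compact interval, with all variables bounded by
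$R\ge1$. Let $\delta_n(t)\le2$ be the maximum, over words $w$ of length at most
$n$, of $(2R)^{-|w|}$ times the absolute difference of the two values of $\tau(w)$.
With this weight, the sum over the splittings of a word in \eqref{ito} is
dominated by a geometric series. So $\delta_n(t)\le Cn\int_s^t\delta_{n+d}$, where
$d=\max(\deg V,1)$. We iterate this and use
\begin{equation}\label{factorial}
n(n+d)\cdots(n+(k-1)d)\le2^n(2d)^kk!
\end{equation}
to get $\delta_n(t)\le2^{n+1}(2Cd(t-s))^k$ for all $k$. Thus all $\delta_n$ vanish
on an interval of fixed length, and hence everywhere.

By \eqref{SD}, the constant process $Z$ satisfies \eqref{ito} with $A$ empty. So
the law and the norm of $X_t^Z$ are constant, and the solution is global.
\end{pf}

\section{Free diffusions with trace convex potentials}

We may and do assume that the coefficients of $V$ are invariant under cyclic
rotation of words. We shall make orthogonal changes of the variables, which
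preserve the form of \eqref{SD} and \eqref{sde}.

\begin{lem}\label{positive}
Let $V$ be trace convex and $X,X'\in\cA^m$ self-adjoint. Then $H(X,X')\ge0$ in
$M_m(\cA\otimes\cA^\op)$. If $\cA\cong\LF$, then $Y\mapsto H(X)\#Y$ is a positive
operator on $L^2(\cA)^m$.
\end{lem}

\begin{pf}
For Hermitian matrices $A$, convexity says that $\langle Y,H(A)\#Y\rangle\ge0$ for
Hermitian $Y$, hence for all $Y$ by complexification. This passes to $\LF$, which
embeds in a tracial ultraproduct of matrix algebras. Applying the inequality at
$A\oplus A'$, with $Y$ in an off-diagonal corner, gives $H(A,A')\ge0$. The general
case follows by compressing each leg to finite-dimensional subspaces and taking a
strong limit.
\end{pf}

In particular
\begin{equation}\label{f}
f(X):=\sum_iX_i\big(D_iV(X)-D_iV(0)\big)=\sum_{i,j}X_iH_{ij}(X,0)X_j\ \ge\ 0 .
\end{equation}

\subsection{Uniform bounds on the solutions.}

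Without strict convexity, \eqref{f} is too weak to confine the process. We need a
structural fact, which has no analogue for convex polynomials in commuting
variables. Its proof uses repeated reflections, as chessboard estimates do.

\begin{lem}\label{degree}
Let $V$ be trace convex, and suppose that $t\mapsto V(te_i)$ has degree at most
$n$, where $n\ge1$. Then every word of $V$ that contains $X_i$ has length at most
$n$.
\end{lem}

\begin{pf}
The words of $f$ are the words of $V$ of length at least two, so they form a
rotation invariant set. By the theorem of Helton and McCullough \cite{He,Mc}, a
polynomial which is positive on all tuples of Hermitian matrices is a sum of
squares. Write $f=\sum_lg_l^*g_l$, and let $\mathcal W$ be the set of words that
occur in some $g_l$. Every word of $f$ can be written $v^*v'$ with
$v,v'\in\mathcal W$. Let $k$ be the greatest length of a word of $\mathcal W$
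containing $X_i$; if there is none, we are done.

Suppose that $u\in\mathcal W$ has length $k$ and contains $X_i$. Then $u^*u$ is a
word of $f$. Indeed, in any other factorization $u^*u=v^*v'$, the longer of $v,v'$
would end with $u$, against the choice of $k$. So no cancellation can occur.

Suppose next that a word of $f$ of length $2k$ contains $X_i^j$, with
$1\le j\le k$. Rotate it so that its second half $u$ begins with $X_i^j$. A
factorization $v^*v'$ must cut it in the middle, since otherwise the longer factor
would contain $X_i$. So $u\in\mathcal W$, and $u^*u$ is a word of $f$ containing
$X_i^{2j}$. By iteration $X_i^{2k}$ is a word of $f$, whence $2k\le n$.

Finally, if a word of $f$ of length more than $2k$ contained $X_i$, we could rotate
this letter into position $k+1$. The factor containing it would then be longer
than $k$, which is impossible.
\end{pf}

For $n\ge1$, let $K_n$ be the set of $v\in\R^m$ such that $t\mapsto V(tv)$ has
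degree at most $n$. By Lemma \ref{degree} in rotated coordinates, $v\in K_n$ if and
only if $\sum_iv_iD_iV$ has degree less than $n$. So the $K_n$ are increasing linear
subspaces. The flat directions are the nonzero vectors of $K_1$, and the
corresponding variables occur only in the linear part of $V$.

\begin{lem}\label{homog}
Let $U$ be trace convex, homogeneous of degree $n\ge2$, and positive on
$\R^m\setminus\{0\}$. There is $c_0>0$ such that, for self-adjoint $X$ with
$Q:=\sum_iX_i^2\le r^2$,
$$\sum_iX_iD_iU(X)\ge c_0\,r^{n-2}(2Q-r^2).$$
\end{lem}

\begin{pf}
Take $r=1$ and denote the left side by $f$. It is positive by \eqref{f}. It
suffices to bound $\omega(f)$ from below on the states $\omega$ with
$\omega(Q)\ge\frac12$ of the universal $C^*$-algebra of the relation $Q\le1$. By
compactness, we need only show that $\langle\xi,f(X)\xi\rangle=0$ implies
$X_i\xi=0$ for all $i$. After compressing to the span of the vectors $w(X)\xi$,
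$|w|\le n$, we may assume that the $X_i$ are matrices.

By \eqref{f} and the positivity of the Hessian, $D_iU(X)\xi=0$ for all $i$. Let $p$
be the projection onto $\xi^\perp$, and put $X^0=pXp$ and $A=X-X^0$. Then $pAp=0$,
while $DU(X^0)$ and $DU(X)$ are supported on $p$. So the convex polynomial
$t\mapsto\Tr\,U(X^0+tA)$ has zero derivative at $0$ and at $1$. It is therefore
constant, and its coefficient $\Tr\,U(A)$ vanishes. By convexity and unitary
invariance, $\Tr\,U(A)\ge\sum_kU(\langle\xi_k,A\xi_k\rangle)$ for every orthonormal
basis $(\xi_k)$. Hence $A=0$, and $X\xi=0$.
\end{pf}

We shall use the following estimate, as in \cite[Lemma 2.1]{GS}. Let
$Q_t=\sum_{i\in I}X_{i,t}^*X_{i,t}$ for a set of indices $I$. Suppose that, up to
time $t$, we have $Q\le r^2$ and $\re\sum_{i\in I}X_i^*D_iV(X)\ge k(Q-q)$, with
$k>0$ and $q\ge0$. Then
\begin{equation}\label{confine}
\|Q_t\|\le e^{-kt}\|Q_0\|+(1-e^{-kt})q+\frac mk+\frac{4mr}{\sqrt k}.
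\end{equation}
This follows from It\^o's formula for $e^{kt}Q_t$ and the inequality
$\|\int a_u\,dS_{i,u}\,b_u\|\le2\sqrt2\,(\int\|a_u\|^2\|b_u\|^2du)^{1/2}$ for adapted
$a,b$ \cite[Theorem 3.2.1]{BS1}.

\begin{lem}\label{bounded}
Part (i) of Theorem \ref{convex} holds, with the same constants for all the
potentials $V+\frac\delta2\sum_iX_i^2$, $\delta\ge0$.
\end{lem}

\begin{pf}
We have $K_1=0$. Let $2\le n_1<\cdots<n_p$ be the integers at which $K_n$ jumps.
Choose orthonormal coordinates in which a block of indices $I_j$ spans
$K_{n_j}\ominus K_{n_j-1}$. Let $U_j$ be the sum of the terms of $V$ of length $n_j$
whose letters all lie in $I_j$. By Lemma \ref{degree}, $U_j$ is the top homogeneous
part of the restriction of $V$ to this block. So it is trace convex, and it is
positive on nonzero real vectors. Let $c_0$ be a constant of Lemma \ref{homog} valid
for all $U_j$.

Put $Q^j=\sum_{i\in I_j}X_i^2$ and $\nu(X)=\max_j\e^{-2j}\|Q^j\|$, with $0<\e<1$.
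Suppose that $\nu(X)\le r^2$ with $r\ge1$, and put $r_j=\e^jr$. By Lemma
\ref{degree}, the words of $\sum_{i\in I_j}X_iD_iV$ have length at most $n_j$, and
those of length $n_j$ contain no letter of an earlier block. So this polynomial
differs from $\sum_{i\in I_j}X_iD_iU_j$ by at most $C\e r_j^{n_j}+Cr^{n_j-1}$ in
norm. Choose $\e$ small and then $r_*$ large. For $r\ge r_*$ we get
$$\re\sum_{i\in I_j}X_iD_iV(X)\ge k_j\Big(Q^j-\frac23r_j^2\Big),\qquad
k_j=2c_0r_j^{n_j-2}\ge2c_0 .$$
Adding $\frac\delta2\sum_iX_i^2$ to $V$ only increases the left side.

Increase $r_*$ so that, for each block, the last two terms of \eqref{confine} add
up to at most $r_j^2/24$. Let $r\ge r_*$ and $\nu(Z)\le0.9\,r^2$. By
\eqref{confine}, $\nu(X_t)$ never reaches $r^2$, and $\nu(X_t)\le\frac34r^2$ as soon
as $e^{-2c_0t}\le1/24$. We can then repeat the argument with $\frac56r^2$ in place
of $r^2$, until $r$ falls below $r_*$.
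\end{pf}

\subsection{Strict contraction and proof of Theorem \ref{convex}.}

The Hessian may have a kernel at each instant. The next lemma shows that the noise
prevents any vector from staying in it.

\begin{lem}\label{strict}
Let $W$ be trace convex with no flat direction, and let $H^W$ be its Hessian. Let
$X$ be a self-adjoint solution of \eqref{sde}, bounded by $R$ on $[0,1]$. Define
$J^W$ like $J$, with $H^W(X_t)$ in place of $H(X_t)$. There is $q=q(V,W,R)<1$ such
that
\begin{enumerate}
\item[(1)] $\|J^W_{0,1}\|\le q$;
\item[(2)] $\|J^W_{0,1}\#Y\|_2\le q\|Y\|_2$ for $Y\in\cB^m$, if $\cB\cong\LF$.
\end{enumerate}
\end{lem}

\begin{pf}
We treat both statements at once. In case (1), $\xi$ denotes a unit vector in the
bimodule $(L^2(\cF_1)\otimes L^2(\cF_1))^m$. In case (2), $\xi\in\cB^m$ is a unit
vector of $L^2(\cF_1)^m$. In both cases $H_t=H^W(X_t)$ acts as a positive operator,
by Lemma \ref{positive}. The vector $\xi_t=J^W_{0,t}\xi$ satisfies
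$\frac d{dt}\|\xi_t\|_2^2=-\langle\xi_t,H_t\xi_t\rangle$.

If the lemma is false, there is a sequence of pairs $(X,\xi)$ with
$\|J^W_{0,1}\xi\|_2\to1$. All limits below are along this sequence. We have
$\int_0^1\|H_t\xi_t\|_2^2dt\to0$, so $\sup_t\|\xi_t-\xi\|_2\to0$. As $t\mapsto H_t$ is
uniformly H\"older continuous, $H_t\xi\to0$ for every $t$.

Write $\xi=\eta+v$, where $v=0$ in case (1) and $v=\tau(\xi)\in\C^m$ in case (2).
Call an \emph{expression} a linear combination $F_t$ of a fixed finite set of terms
$p(X_t)\eta_jq(X_t)$ and, in case (2), $p(X_t)$. Here $p,q$ are words, and the
coefficients are functions of $t$ that are bounded and Lipschitz uniformly along the
sequence. Call $F$ \emph{null} if $\|F_t\|_2\to0$ for each $t<1$. Define, linearly
over the coefficients,
$$\nabla_i(p\eta_jq)=\sum_{p=aX_ib}\tau(a)\,b\eta_jq+\sum_{q=aX_ib}\tau(p\eta_ja)\,b,
\qquad\nabla_ip=\sum_{p=aX_ib}\tau(a)\,b,$$
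where the sum over $q=aX_ib$ is omitted in case (1). The new coefficients are
Lipschitz by It\^o's formula, so $\nabla_iF$ is again an expression.

{\it Step 1: if $F$ is null, so is $\nabla_iF$.} Fix $t<1$, $0<\delta<1-t$ and an
integer $N$. Put $h=\delta/N$, $t_k=t+kh$ and $s_k=h^{-1/2}(S_{t_{k+1}}-S_{t_k})$. Then
$$h^{-1/2}(F_{t_{k+1}}-F_{t_k})=dF_t[s_k]+O(\sqrt\delta),$$
where $dF_t[s_k]$ is the sum of all ways of replacing one letter $X_l$ in $F_t$ by
$s_{k,l}$. For $a\in\cF_t$ we have
$$\Big\|\frac1N\sum_{k<N}s_{k,i}\,a\,s_{k,l}-\delta_{il}\tau(a)\Big\|
\le\frac{C\|a\|}{\sqrt N},\qquad
\Big\|\frac1N\sum_{k<N}s_{k,i}\otimes s_{k,l}\Big\|\le\frac C{\sqrt N}.$$
To see this, write $s_{k,i}=\ell_{k,i}+\ell_{k,i}^*$ as in Lemma \ref{semi}, with
isometries $\ell_{k,i}$ that have orthogonal ranges. The first bound also holds with
$L^2$ norms on both sides, because the centered summands are orthogonal. Therefore
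$$\frac1{N\sqrt h}\sum_{k<N}s_{k,i}(F_{t_{k+1}}-F_{t_k})
=\nabla_iF_t+O(\sqrt\delta+N^{-1/2})$$
in $L^2$, uniformly along the sequence. The left side tends to zero, and $\delta,N$
are arbitrary. This proves the claim. The mirror images $\nabla_i'$, which remove
letters from the right, preserve null expressions for the same reason.

{\it Step 2: extraction of the coefficients.} Write $H^W=\sum M_{p,q}\,p\otimes q$ with
$M_{p,q}\in M_m(\C)$, and let $M_w=\sum_{pq=w}M_{p,q}$. Each component of
$$H_t\xi=\sum_{p,q}p\,(M_{p,q}\eta)\,q+\sum_w(M_wv)\,w$$
is null. Erase the terms whose vector $M_{p,q}\eta$ or $M_wv$ tends to zero. Suppose that
some terms remain, and let $n$ be their greatest degree in $X$. Given $p,q$ with
$|pq|=n$, apply the operators $\nabla_i$ along the letters of $p$ from the left, and then
the operators $\nabla_i'$ along the letters of $q$ from the right. Each operator lowers
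the degree by at least one, so a term survives only if exactly one letter is removed at
each step. Since $\tau(\eta)=0$ in case (2), we obtain $M_{p,q}\eta+M_{pq}v\to0$. The two
summands are orthogonal, so each tends to zero. This contradicts the choice of $n$.

Hence $M_w\xi\to0$ for every word $w$. Now $\sum_ww(y)M_w$ is the ordinary Hessian of $W$
at $y\in\R^m$. These matrices are positive, and they have no common kernel because $W$
has no flat direction. So a finite sum of them is invertible, and $\xi\to0$. This is
absurd.
\end{pf}

\begin{pf}[Proof of Theorem \ref{convex}]
Part (i) is Lemma \ref{bounded}. Let $\Sigma$ be the set of laws of all $X_t^Z$ with
$t\ge0$ and $Z$ self-adjoint, $\|Z\|\le B$. It is bounded and invariant. By (i) it
satisfies the additional assumption of Theorem \ref{transfer}.

Suppose that $W=V-\frac c2\sum_iX_i^2$ is trace convex with no flat direction. This is
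true for $c=0$. We have $J_{0,t}=e^{-ct/2}J^W_{0,t}$. Lemma \ref{strict}, applied on
successive unit intervals, gives \eqref{A} with the rate $c/2-\log q$, and \eqref{B} with
the same rate for $\cB\cong\LF$. So $\gamma<-c/2$. Choose $\lambda\in(c/2,-\gamma)$. By
(i), $\|Y_t\|\le C_Re^{-\lambda t}\|Y_0\|$ for all self-adjoint $Z$ of norm at most $R$,
after increasing $C_R$. Integrating along the segment from $Z$ to $Z'$ gives (ii).

If $c>0$ and $W$ has flat directions, the corresponding variables occur only linearly in
$W$. They solve separate Ornstein-Uhlenbeck equations, whose rate is exactly $c/2$. The
previous paragraph applies to the other variables. This proves (iv).

For $\delta>0$, the matrix model with potential $V+\frac\delta2\sum_iX_i^2$ is uniformly
log-concave. By \cite[Section 3.2]{GM}, the limit points of its empirical law are laws of
bounded variables and satisfy the Schwinger-Dyson equation for this potential. By Lemmas
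\ref{unique} and \ref{bounded}, these variables have norm at most $B$. A limit point as
$\delta\to0$ solves \eqref{SD}. Every solution of \eqref{SD} is stationary, so (ii) gives
both the uniqueness and the convergence in (iii).

If $e_1$ is a flat direction, then $D_1V$ is a constant. So $X_{1,t}$ is unbounded and
$X^Z_{1,t}-X^{Z'}_{1,t}$ is constant. Equation \eqref{SD} with $P=1$ forces $D_1V=0$, and
then $P=X_1$ gives $1=0$.
\end{pf}

The same method shows that the boundedness and norm convergence in \cite{GS} require only
the trace of \eqref{GSconvex}, tested on matrices.

\begin{prop}\label{local}
Let $V\in\cP$ and $c>0$. Suppose that
$$\re\sum_i\Tr\big[(A_i-A_i')^*(D_iV(A)-D_iV(A'))\big]\ge c\sum_i\Tr|A_i-A_i'|^2$$
for all tuples of matrices of norm at most $M$, where $M\ge M_0(c,m,\|DV(0)\|)$. Then
solutions with initial data of norm at most $b=M/(2\sqrt m)$ are global and bounded by
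$M$. For every $\lambda<c/2$ they satisfy
$\|X_t^Z-X_t^{Z'}\|\le C_\lambda e^{-\lambda t}\|Z-Z'\|$. If $V$ and the data are
self-adjoint, the hypothesis is needed only for Hermitian matrices.
\end{prop}

\begin{pf}
The proof of Lemma \ref{positive} shows that $\re H\ge c$ on the ball of radius $M$, in
both senses of that lemma. Taking $X'=0$, we can apply \eqref{confine} with all indices,
$r=M$, $k=c$ and $q=mM\|DV(0)\|/c$. This gives $\|Q_t\|\le e^{-ct}M^2/4+C(1+M)$ as long as
$Q\le M^2$. Choose $M_0$ so that $C(1+M)\le b^2/2$. Then $\|X_t\|<M$ always, and
$\|X_t\|\le b$ after a fixed time. Let $\Sigma$ be the set of laws of these $X_t$. Theorem
\ref{transfer} applies with the rate $c/2$, and we integrate along a segment as before.
\end{pf}

\section{Stability of solutions to the Schwinger-Dyson equation}

In this section $V$ is any self-adjoint polynomial, $\mu$ solves \eqref{SD}, and $X$ is the
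solution starting from a tuple $x$ with law $\mu$. By Lemma \ref{unique}, Section
\ref{sec:norm} applies with $\Sigma=\{\mu\}$. We abbreviate $J_t=J_{0,t}$.

\subsection{Semigroups and time reversal.}

The isomorphism $x\mapsto X_t$ lets us evaluate any function of $x$ at $X_t$. Define
$$\cT^0_tp=E_0\,p(X_t),\qquad\cT^1_tP=E_0\big(J_t^*\#P(X_t)\big),\qquad
\cT^2_tG=(E_0\otimes E_0)\big(J_t^*G(X_t)J_t\big).$$
Since the increments of $S$ are free from the past, these are strongly continuous
semigroups on the $L^2$ spaces on which $\cL_0:=L$, $\cL_1$ and $\cL_2$ act. Moreover
$\cT^2$ is a strongly continuous semigroup of positive maps on the $C^*$-algebra
$M_m(C^*(x)\otimes C^*(x)^\op)$.

\begin{lem}\label{core}
In each of these spaces, the generator of $\cT^j$ is the closure of the operator
$-\frac12\cL_j$ defined on polynomials. In $L^2$, $\cT_t^j$ is self-adjoint, and its norm
is $e^{-\kappa_jt/2}$ for $j=1,2$.
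\end{lem}

\begin{pf}
By It\^o's formula the generator equals $-\frac12\cL_j$ on polynomials. Give a word $w$ the
weight $(2R)^{|w|}$, where $R\ge\max(1,\|x\|)$, and use the associated $\ell^1$ norm. On
polynomials of degree at most $n$, with $n\ge1$, the operator $\cL_j$ has norm at most $Cn$
and raises the degree by at most $\deg V$. By \eqref{factorial}, the exponential series of
$-\frac t2\cL_j$ converges in graph norm on every polynomial, for $t$ in a fixed interval.
Its sum is $\cT^j_t$ by Taylor's formula. So the closure of the polynomials in graph norm is
a dense invariant subspace, and is therefore the whole domain. Finally, a symmetric
generator is self-adjoint.
\end{pf}

Time reversal of free diffusions was studied by Dabrowski \cite{Da1}. We give a direct proof
of the case we need.

\begin{lem}\label{reverse}
The processes $(X_t)_{t\le T}$ and $(X_{T-t})_{t\le T}$ have the same law.
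\end{lem}

\begin{pf}
By Lemma \ref{unique} and induction on the number of times, it suffices to check \eqref{ito}
for the reversed process. Fix $u\in(0,T]$ and let $\Delta=X_{u-h}-X_u$, so that
$\|\Delta\|=O(\sqrt h)$. By Taylor's formula, we must show that
$$\tau(a\Delta_i)=-\tfrac h2\tau(aD_iV(X_u))+o(h),\qquad
\tau(a\Delta_ib\Delta_j)=h\delta_{ij}\tau(a)\tau(b)+o(h)$$
for polynomials $a,b$ in the variables $X_r$, $r\ge u$.

Since later increments of $S$ are free from $\cF_u$, we have $E_ua=g(X_u)$ for some
$g\in W^*(x)$. By the symmetry of $\cT^0_h$, $\tau(aX_{i,u-h})=\tau(g\,\cT^0_hx_i)$. This
gives the first formula. For the second, recompute $a$ and $b$ from the solution that is
restarted at time $u$ from the value $X_{u-h}$. This changes them by $O(\sqrt h)$ in norm and
makes them free from $S_u-S_{u-h}=-\Delta+O(h)$.
\end{pf}

\subsection{Contracting metrics and decay of the Jacobian.}

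The next two lemmas show that \eqref{metric} is equivalent to \eqref{A} with some
$\lambda>0$.

\begin{lem}\label{forward}
Let $G\in M_m(\cP\otimes\cP^\op)$ be self-adjoint, with $G\ge1$ and $\cL_2G\ge\kappa G$ at
$x$. Then $\row{J_t}^2\le C(1+t)e^{-\kappa t/2}$.
\end{lem}

\begin{pf}
Let $\Phi=\Tr\otimes\id\otimes\tau$, and consider the positive operator
$$N_t=e^{\kappa t/2}\,\Phi\big(J_t^*G(X_t)J_t\big)\in\cF_t .$$
We estimate its moments $m_p(t)=\tau(N_t^p)$. Put $\Delta=N_{t+h}-N_t$. By positivity of the
semigroup, $\cT^2_hG\le e^{-\kappa h/2}G$, so $E_t\Delta\le0$. Hence $m_1$ is non-increasing,
and for $p\ge2$
$$m_p(t+h)-m_p(t)\le\frac p2\sum_{k+l=p-2}\|N_t^{k/2}\Delta N_t^{l/2}\|_2^2+O(h^{3/2}).$$
Expand $G(X_{t+h})$ to first order in $s=h^{-1/2}(S_{t+h}-S_t)$. The terms with $s$ in the
second leg are killed by $\Phi$. So, up to $O(h)$, $\Delta$ is the sum of a fixed number of
terms
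$$\sqrt h\,e^{\kappa t/2}\,\Phi\big(J_t^*A^*(s_i\otimes1)A'J_t\big),$$
where $A,A'$ are fixed elements of $M_m(\cP\otimes\cP^\op)$ evaluated at $X_t$.

For $U,U'\in M_m(\cF_t\otimes\cF_t^\op)$ we have
$\|\Phi(U^*(s_i\otimes1)U')\|_2\le\|U\|_2\|U'\|_2$, where $\|U\|_2^2=\tau\Phi(U^*U)$. Indeed,
expansion in an orthonormal basis of the matrix factor and the second leg turns the left side
into $\|\sum_nU_n^*s_iU_n'\|_2$, and $\|U_n^*s_iU_n'\|_2=\|U_n\|_2\|U'_n\|_2$. Since $G\ge1$,
$$e^{\kappa t/2}\|AJ_t(N_t^{k/2}\otimes1)\|_2^2\le C\,m_{k+1}(t).$$
So the upper right derivative of $m_p$ is at most $Cp\sum_{k=1}^{p-1}m_km_{p-k}$, and
$m_p(0)\le C^p$. By induction $m_p(t)\le c_p(1+t)^{p-1}$, where
$$c_p=C^p+2C\sum_{k=1}^{p-1}c_kc_{p-k}.$$
The generating function of $(c_p)$ solves a quadratic equation and is analytic at zero. Hence
$\|N_t\|=\lim_pm_p(t)^{1/p}\le C'(1+t)$.

The same argument applies with the two legs exchanged. Together these bounds give
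$\row{J_t^*}^2\le C(1+t)e^{-\kappa t/2}$. Because $H=H^*$, the time-ordered exponential $J_t^*$
is obtained from $J_t$ by replacing $X_r$ with $X_{t-r}$. So $\row{J_t}=\row{J_t^*}$ by Lemma
\ref{reverse}.
\end{pf}

\begin{lem}\label{backward}
Assume \eqref{A}. Then $\kappa_2\ge4\lambda$, and for every $\kappa<\kappa_2$ there is a $G$ as
in Lemma \ref{forward}.
\end{lem}

\begin{pf}
For polynomial $G$ we have
$\langle G,\cT^2_tG\rangle\le\|G(x)\|^2\|J_t\|_2^2\le C_Ge^{-2\lambda t}$. By the spectral
theorem, $\kappa_2\ge4\lambda$. Also
\begin{equation}\label{HS}
\|J_t\|_2^2=\langle1,\cT^2_t1\rangle\le Ce^{-\kappa_2t/2}.
\end{equation}
Let $\Gamma(t)=\|\cT^2_t1\|^{1/2}$, with the $C^*$-norm. Then
$\|J_{s,s+t}\xi\|_2\le\Gamma(t)\|\xi\|_2$ for $\xi\in L^2(\cF_s\otimes\cF_s^\op)^m$. For $s=0$
this constant is optimal already on $L^2(\mathcal M\otimes\mathcal M^\op)^m$, where
$\mathcal M=W^*(x)$. The function $\Gamma$ is submultiplicative, so $\Gamma(t)=e^{gt}u(t)$ with
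$1\le u(t)=e^{o(t)}$. We claim that $g\le-\kappa_2/4$.

Let $X'$ be the solution starting from a free copy $x'$ of $x$, and let $J'$ be its Jacobian.
The algebra $\mathcal D=W^*(x',S)$ is free from $\mathcal M$. If $a$ is a polynomial in elements
of $\mathcal D$ and $\mathcal M$, then $d\otimes b\mapsto dab$ is bounded from
$L^2(\mathcal D)\otimes L^2(\mathcal M)$ to $L^2$. Indeed, we can absorb the outer letters of $a$
into $d$ and $b$. We may thus assume that $a$ is $1$, or an alternating product of centered
elements that begins in $\mathcal M$ and ends in $\mathcal D$. The map is then a multiple of an
isometry. Applying this on both legs, we get
\begin{equation}\label{average}
\|J'_{r,t}U\xi\|_2\le C_U\|J'_{r,t}\|_2\|\xi\|_2,\qquad
\xi\in L^2(\mathcal M\otimes\mathcal M^\op)^m,
\end{equation}
whenever $U$ is a matrix of finite sums of tensors of such polynomials.

Duhamel's formula gives, for $t\ge r_0$,
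$$J_t\xi=J'_{r_0,t}J_{r_0}\xi-\frac12\int_{r_0}^tJ'_{r,t}\big(H(X_r)-H(X'_r)\big)J_r\xi\,dr .$$
By Lemma \ref{decouple}, $\|H(X_r)-H(X_r')\|\le Ce^{-\lambda r}$. Approximate $J_{r_0}$ within
$\e$ in norm by a $U$ as above. By \eqref{HS} and \eqref{average},
$$\Gamma(t)\le C_{r_0,\e}\,e^{-\kappa_2t/4}+\e\,\Gamma(t-r_0)
+C\int_{r_0}^t\Gamma(t-r)\Gamma(r)e^{-\lambda r}dr .$$
Put $k(r)=Cu(r)e^{-\lambda r}$. Choose $r_0$ with $\int_{r_0}^\infty k\le\frac14$, and then
$\e=\frac14e^{gr_0}$. If $g>-\kappa_2/4$, we obtain
$$u(t)\le o(1)+\tfrac14u(t-r_0)+\int_{r_0}^tu(t-r)k(r)\,dr .$$
It follows that $u$ is bounded, and then that $\limsup u\le\frac12\limsup u$. This contradicts
$u\ge1$ and proves the claim.

For $\kappa<\kappa_2$, the integral $G_0=\int_0^\infty e^{\kappa t/2}\cT^2_t1\,dt$ therefore
converges in $C^*$-norm. It is positive and invertible, and $(\cL_2-\kappa)G_0=2$. By Lemma
\ref{core} we can approximate it in graph norm by a self-adjoint polynomial. A multiple of that
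polynomial is the required $G$.
\end{pf}

\subsection{The criterion and the associated $C^*$-algebra.}

\begin{pf}[Proof of Theorem \ref{criterion}]
For $P\in\cP^m$ we have
\begin{equation}\label{dual}
\langle P(X_t),Y_t\rangle=\langle\cT^1_tP,Y_0\rangle .
\end{equation}

Assume \eqref{metric} and $\kappa_1>0$. Lemma \ref{forward}, with $\kappa=1/\|G(x)\|$, gives
\eqref{A} at some positive rate. By Lemma \ref{backward}, $\kappa_2>0$, and Lemma \ref{forward}
now gives \eqref{A} for every $\lambda<\kappa_2/4$. By \eqref{dual}, \eqref{B} holds with the
rate $\kappa_1/2$. So $\gamma\le-\min(\kappa_1/2,\kappa_2/4)$ by Theorem \ref{transfer}. Given
$0<\lambda<-\gamma$, choose $T$ with $\Lambda(T)\le\frac12e^{-\lambda T}$. If $Z$ has law $\mu$
and $\|Z-Z'\|$ is small enough, Taylor's formula gives
$\|X_T^Z-X_T^{Z'}\|\le e^{-\lambda T}\|Z-Z'\|$. By iteration, $\mu$ is stable at rate $\lambda$.

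Conversely, let $\mu$ be stable at rate $\lambda$. Differentiating in $Z'$ gives
$\Lambda(t)\le Ce^{-\lambda t}$. Take $Y_0=se_j$, with $s$ a semicircular variable free from $x$
and $S$. Lemma \ref{semi} gives \eqref{A}. By Lemma \ref{backward}, $\kappa_2\ge4\lambda$ and
\eqref{metric} holds. Taking $Y_0=P(x)$ in \eqref{dual} gives
$\langle\cT_t^1P,P\rangle\le C_Pe^{-\lambda t}$, so $\kappa_1\ge2\lambda$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cstar}]
We have just seen that \eqref{A} holds. Take a two-sided free Brownian motion, free from $x$. Let
$x^{(n)}$ be the value at time $0$ of the solution that starts from $x$ at time $-n$. By Lemmas
\ref{decouple} and \ref{euler}, $\|x^{(n+1)}-x^{(n)}\|\le Ce^{-\lambda n}$, and $x^{(n)}$ is within
$Ce^{-\lambda n}$ of $C^*(S)^m$. So $x^{(n)}$ converges in norm to a tuple of $C^*(S)$ with law
$\mu$. The other assertions follow as in \cite[Section 4]{GS}: $C^*(S)$ embeds unitally in
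$C^*_{\rm red}(\mathbb F_\infty)$, which is exact and has no non-trivial projections \cite{PV}.
\end{pf}

\section{The double well and a dynamical phase transition}

Write $a=(2-\beta)/\sqrt{1+\beta}$, where $\beta>0$ is a decreasing function of $a<2$. After
rescaling space and time, which preserves the sign of $\kappa_2$, we have
$$V(x)=\frac{x^4/4+(\beta-2)x^2/2}{1+\beta},\qquad
d\mu=\frac{w\,d\sigma}{1+\beta},\qquad w(x)=x^2+\beta .$$
Here $\sigma$ is the semicircle law on $[-2,2]$, and $x,y$ now denote real variables. Elements of
$\cP\otimes\cP^\op$ are polynomials $G(x,y)$, and
$$\cL_2=L\otimes1+1\otimes L+2\,\frac{V'(x)-V'(y)}{x-y}.$$

\subsection{The bottom of the spectrum.}

Let $L_\sigma$ be the operator $L$ of the semicircle law. It satisfies $L_\sigma U_n=nU_n$, where
$U_0=1$, $U_1=x$, $U_2=x^2-1,\ldots$ are the orthonormal Chebyshev polynomials. On $(-2,2)$ we have
$V'(x)=2\,{\rm p.v.}\!\int(x-y)^{-1}d\mu(y)$, so the definition of $L$ gives
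$$(L+V'')f(x)=2\,\frac d{dx}\,{\rm p.v.}\!\int\frac{f(y)\,d\mu(y)}{x-y}.$$
Comparing with the same formula for $\sigma$, we find
\begin{equation}\label{conj}
(1+\beta)(L+V'')f=(L_\sigma+1)(wf).
\end{equation}
Since $\cL_1=L+V''$ and $w\ge\beta$, it follows that $\kappa_1\ge\beta/(1+\beta)>0$.

\begin{lem}\label{ground}
For every $\e>0$ there is a real polynomial $G$ with $G\ge1$ and $|\cL_2G-\kappa_2G|\le\e G$ on
$[-2,2]^2$.
\end{lem}

\begin{pf}
Since $|U_n|\le n+1$, the kernel of $e^{-tL_\sigma}$ is $O(t^{-3})$ for $t\le1$. For a symmetric
Markov semigroup with Dirichlet form $\mathcal E$, such a bound is equivalent to the Sobolev
inequality $\|f\|_3^2\le C(\mathcal E(f)+\|f\|_2^2)$ \cite[Section 2.4]{Dav}. The form
$$\langle f,Lf\rangle=\iint\Big|\frac{f(x)-f(y)}{x-y}\Big|^2d\mu(x)d\mu(y)$$
is comparable with that of $L_\sigma$, and $\mu$ is comparable with $\sigma$. So $\cT^0_t$ has a
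bounded kernel. Since $(x-y)^{-2}\ge1/16$, the operator $L$ is the sum of a symmetric Markov
generator and of $f\mapsto\frac18(f-\mu(f))$. So this kernel is at least $1-e^{-t/16}$.

By Trotter's formula, the kernel of $\cT^2_t$ also lies between two positive constants. By the
Perron-Frobenius theorem, $\kappa_2$ is an eigenvalue of $\cL_2$, with an eigenfunction $G_0\ge2$.
The operator $\cT^2_t$ is bounded from $L^2$ to $L^\infty$ and preserves continuous functions, so
$G_0$ is continuous. Approximate it in the uniform graph norm, using Lemma \ref{core}.
\end{pf}

\begin{lem}\label{sign}
We have $\kappa_2(a)>0$ for $a\le\sqrt{3/2}$, and $\kappa_2(a)<0$ for $1.9\le a<2$.
\end{lem}

\begin{pf}
We have $(1+\beta)\big(2H(x,y)-V''(x)-V''(y)\big)=-(x-y)^2$. For real $G$, put $h=w(x)w(y)G$. By
\eqref{conj}, $(1+\beta)^3\langle G,\cL_2G\rangle$ equals
$$\mathcal Q(h)=\iint\Big(\frac{h\,L^x_\sigma h}{w(y)}+\frac{h\,L^y_\sigma h}{w(x)}
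+\frac{2(xy+\beta)h^2}{w(x)w(y)}\Big)d\sigma(x)d\sigma(y),$$
where the superscripts indicate the variable. By approximation, any smooth $h$ is a legitimate test
function.

{\it The negative range.} Write $\beta=\e^2/(1-\e)$ with $0<\e<1$. The integrals
$I_k=\int x^{2k}w^{-1}d\sigma$ are $I_0=(1-\e)/\e$, $I_1=1-\e$ and $I_2=1-\e^2$. For
$h=1-xy+x^2y^2/2$,
\begin{align*}
\mathcal Q(h)&=2I_1+I_2+2\beta\big(I_0^2+2I_1^2+\tfrac14I_2^2\big)-4I_1^2-2I_2^2\\
&=\tfrac12(1-\e)\big(-2+6\e+13\e^2+6\e^3+\e^4\big).
\end{align*}
This is negative for $\e\le0.21$, and $\e=0.21$ corresponds to $a=1.892\ldots$

{\it The positive range.} The case $a\le0$ follows from Theorems \ref{convex} and \ref{criterion}.
There remains $\frac12\le\beta\le2$. Let $k(x,y)=(x+y)^2+4\beta$ and
$\Theta(y)=\int w(x)k(x,y)^{-1}d\sigma(x)$. The inequality
$\langle f,L_\sigma f\rangle\ge\sigma(f^2)-\sigma(f)^2$ and the Cauchy-Schwarz inequality give
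$$\mathcal Q(h)\ge(1-2\sup\Theta)\iint\frac{k\,h^2}{w(x)w(y)}\,d\sigma(x)d\sigma(y).$$
To compute $\Theta$, note that $k=|x-z|^2$ with $z=-y+2i\sqrt\beta$, and that $w=U_2+1+\beta$. We
have $\int U_n(x)(z-x)^{-1}d\sigma(x)=g^{n+1}$, where $z=g+g^{-1}$ and $|g|<1$. Taking imaginary
parts and putting $v=|g|^2/(1-|g|^2)$, we get
$$\Theta=v\Big(1+\beta+\frac{3v}{1+v}-16\beta v^2\Big)
\le\Big(\frac{19}{16}+\beta\Big)v+\frac{27}{16}v^2-16\beta v^3 .$$
Here we used $v/(1+v)\le(1+9v)/16$. The maximum of this cubic over $v\ge0$ is less than $0.46$, both
for $\beta=\frac12$ and for $\beta=2$. The cubic is affine in $\beta$, so $\sup\Theta<\frac12$ on the
whole range, and $\kappa_2>0$.
\end{pf}

\subsection{Synchronization and its failure.}

\begin{pf}[Proof of Theorem \ref{well}(a)]
By Lemma \ref{ground} and Theorem \ref{criterion}, $\mu$ is stable. Let $\mu_t$ be the law of
$X^Z_t$. Since $xV'(x)\ge x^2-C$, \eqref{confine} shows that all $\mu_t$ are supported in some
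$[-R,R]$. They converge weakly to $\mu$ by \cite{DGM}. We show that the edges of their supports
converge too.

Fix $z>z'>2$. For $x>2$ we have
$$\frac12V'(x)-\int\frac{d\mu(y)}{x-y}=\frac{w(x)\sqrt{x^2-4}}{2(1+\beta)}>0 .$$
So there is $c>0$ with the following property. For each $\delta>0$ there is $t_0$ such that, for
$t\ge t_0$ and $z\le x\le R$,
$$\mu_t((z',\infty))\le\delta,\qquad
\frac12V'(x)-\int_{y\le z'}\frac{d\mu_t(y)}{x-y}\ge c(x-z).$$
Let $m_0=1$ and $m_p=\delta^{-1}\int(x-z)_+^pd\mu_t$ for $p\ge1$, so that $m_1\le\sqrt{m_2}$. For
$m=1$, equation \eqref{ito} reads
$$\frac d{dt}\int\psi\,d\mu_t=\frac12\iint\frac{\psi'(x)-\psi'(y)}{x-y}d\mu_t(x)d\mu_t(y)
-\frac12\int V'\psi'\,d\mu_t .$$
By approximation we may take $\psi=(x-z)_+^p$ with $p\ge2$. Treating separately the region $x,y>z'$,
we obtain
$$\dot m_p\le-cp\,m_p+\frac{p\delta}2\sum_{k+l=p-2}m_km_l .$$
Choose $C_1$ with $4\sum_{k+l=p-2}(k+1)^{-2}(l+1)^{-2}\le C_1(p+1)^{-2}$ for all $p$, and put
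$\rho_t^2=16R^2e^{-c(t-t_0)}+C_1\delta/c$. Comparison and induction on $p$ give
$m_p(t)\le\rho_t^p/(p+1)^2$ for $p\ge2$. So the support of $\mu_t$ lies to the left of $z+\rho_t$.
Since $\delta$ and $z$ are arbitrary, its right edge tends to $2$. By symmetry, its left edge tends
to $-2$.

The quantile function of $\mu$ is continuous, so those of $\mu_t$ converge to it uniformly. At a
large time $t$, after enlarging $\cF_t$, each of $X^Z_t$ and $X^{Z'}_t$ is therefore as close in norm
as we wish to a variable with law $\mu$. By stability, each solution then converges exponentially
fast to a stationary one. The two stationary solutions converge to each other by Lemma
\ref{decouple}. The stated range of $a$ comes from Lemma \ref{sign}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{well}(b)]
Let $Z'$ be a free copy of $Z$, and put $X=X^Z$, $X'=X^{Z'}$ and $Y=X-X'$. Let $\pi_t$ be the
probability measure on $[-2,2]^2$ with $\int p(x)q(y)d\pi_t=\tau(p(X_t)q(X_t'))$. It is symmetric,
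because $(Z,Z')$ is exchangeable. By Lemma \ref{ground} there are $c>0$ and a real polynomial $G\ge1$
with $\cL_2G\le-2cG$. Set
$$\Psi_t=\tau\big(Y_t\cdot G(X_t,X'_t)\#Y_t\big)=\int(x-y)^2G\,d\pi_t .$$
This is comparable with $\|Y_t\|_2^2=\int(x-y)^2d\pi_t$.

We have $\dot Y=-\frac12H(X,X')\#Y$, and both $X_t$ and $X'_t$ have law $\mu$. So It\^o's formula
gives
$$\dot\Psi_t=-\frac12\int(x-y)^2\,\cL_2G\,d\pi_t+\mathcal R_t .$$
The remainder $\mathcal R_t$ comes from the covariation of the two legs of $G$. It is a finite sum of
products of two integrals of the form $\int(x-y)p(x)q(y)d\pi_t$, with fixed polynomials $p,q$. By the
symmetry of $\pi_t$, such an integral equals
$$\frac12\int(x-y)\big(p(x)q(y)-p(y)q(x)\big)d\pi_t=O(\Psi_t).$$
Hence $\dot\Psi\ge c\Psi-C\Psi^2$. As $\Psi_0>0$, we conclude that $\inf_t\Psi_t>0$. Finally
$\|Y_t\|_2\le2\|X^Z_t-X^0_t\|_2$, because $X_t-X_t^0$ and $X_t'-X_t^0$ have the same law. The stated
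range of $a$ comes from Lemma \ref{sign}.
\end{pf}

\end{document}
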